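\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\capD}{\operatorname{cap}_{\Lambda}(D)}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\En}{\mathcal E}
\newcommand{\B}{\mathcal B}
\title{An elementary proof of macroscopic freezing\\
for a vector Gaussian free field avoiding a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We study the vector-valued discrete Gaussian free field on a planar box of
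side $n$, given that it misses a fixed ball at every site of an interior
domain. Pei found the capacity cost of this event and showed that the
rescaled field converges in law to twice the equilibrium potential, pointing
in a uniform direction. His proof rests on the norm repulsion theorem of
Korzhenkova and Sep\'ulveda and on an $L^2$ large-deviation principle.
We give a short proof that assumes neither. Norm repulsion comes from a
first-moment recursion for a count of sites, and one Gaussian integral
replaces the large-deviation principle. The only facts quoted about the
field are its Markov property and the size of its variance.
\end{abstract}

\section{Introduction and result}

A free field that must avoid an obstacle moves away from it to make room for
its own fluctuations. When the field is vector-valued and the obstacle is a
ball, every direction of retreat is equally good. Korzhenkova and
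Sep\'ulveda~\cite{KS} showed that in the plane the norm rises to $2\log n$
and that the direction is constant on mesoscopic scales; for one component
they also obtained the cost and a global sign. Pei~\cite{Pei} deduced from
their work the cost and the limiting profile for any number of components.
We prove Pei's theorem directly.

We keep the setting of~\cite{Pei}. The box is $\Lambda=(-1/2,1/2)^2$, and
$D\ne\varnothing$ is a smoothly bounded open set, not necessarily connected,
whose closure lies in $\Lambda$. Their lattice versions are
$\Lambda_n=[-n/2,n/2]^2\cap\Z^2$ and $D_n=nD\cap\Z^2$. The dimension $m\ge1$
and the radius $R>0$ are fixed. For $w:\Z^2\to\R^m$ vanishing off
$\Lambda_n$, put
\[
 \En(w)=\frac1{4\pi}\sum_{\{x,y\}:\,x\sim y}|w(x)-w(y)|^2,
\]
and let $\overline w$ be the function on $\Lambda$ equal to $w(x)$ on the
cell $(x+[-1/2,1/2)^2)/n$. The free field $\varphi=\varphi_n$ is the random
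such function with density $Z_n^{-1}e^{-\En}$. Set
\[
 X_n=\frac{\overline\varphi}{\log n},\qquad
 \Omega_n=\{|\varphi(x)|\ge R\text{ for all }x\in D_n\},\qquad
 Q_n=\Prob(\,\cdot\mid\Omega_n).
\]
Norms and distances of functions on $\Lambda$ are those of
$L^2=L^2(\Lambda;\R^m)$. The capacity is
\begin{equation}\label{eq:capacity}
 \capD=\frac12\min\left\{\int_\Lambda|\nabla h|^2:
       h\in H_0^1(\Lambda),\ h\ge1\text{ a.e. on }D\right\},
\end{equation}
and we write $C_D=(2/\pi)\capD$. The unique minimizer $h_D$ solves the
classical Dirichlet problem in $\Lambda\setminus\overline D$. It is
continuous on $\overline\Lambda$, equal to one on $\overline D$, zero on
$\partial\Lambda$, and positive in $\Lambda$. Let
$\M=\{2eh_D:e\in S^{m-1}\}$.

\begin{theorem}[Pei]\label{thm:main}
We have
\begin{equation}\label{eq:cost}
 \lim_{n\to\infty}\frac{\log\Prob(\Omega_n)}{(\log n)^2}=-\frac2\pi\capD.
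\end{equation}
The law of $X_n$ under $Q_n$ converges weakly on $L^2$ to the law of
$2Uh_D$, with $U$ uniform on $S^{m-1}$. For every $\delta>0$ there is $c>0$
such that, for large $n$,
\begin{equation}\label{eq:shape}
 Q_n\bigl(\dist(X_n,\M)\ge\delta\bigr)\le e^{-c(\log n)^2}.
\end{equation}
\end{theorem}

This contains \cite[Theorem~1.1]{Pei}, where $m\ge2$ and the probability in
\eqref{eq:shape} is shown to vanish, without a rate. The alignment of spins
follows, as it does there.

\begin{corollary}[Pei]\label{cor:spins}
Let $\sigma(x)=\varphi(x)/|\varphi(x)|$. One can delete $o(n^2)$
deterministic sites from $D_n$ so that
$\E_{Q_n}[\sigma(x)\cdot\sigma(y)]\to1$ uniformly over the remaining $x,y$.
\end{corollary}

The hardest ingredient of the earlier proof is norm repulsion. In~\cite{KS}
it is derived from a theorem that the range of the field has no holes, which
in turn adapts Daviaud's estimates on high points~\cite{Dav}. Those
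estimates use the scheme of Bolthausen, Deuschel and Giacomin~\cite{BDG}:
pass through finitely many scales, and count good boxes using conditional
independence. We borrow the scheme, but count \emph{sites} instead of boxes.
A box is judged by the harmonic extension at its center, and the center
moves from one scale to the next, so box counts need bounds on the
oscillation of harmonic extensions. At a fixed site, the successive
extensions simply form a Gaussian random walk, and no two sites are ever
compared. The last step of that walk is treated like the others and lands in
the forbidden ball, so no separate theorem on the range is needed.

The second simplification concerns the large-deviation principle
of~\cite{Pei}, whose scalar antecedent is due to Ben Arous and
Deuschel~\cite{BAD}. We need only know how unlikely it is for $X_n$ to be
far from all functions of a given energy. This form of Gaussian upper bound
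is classical; see \cite[Chapter~4]{Led}. Here it follows from
$\E\|\overline\varphi\|^2=O(\log n)$, without computing any eigenvalue or
eigenfunction. From~\cite{Pei} we retain the deficit functional, the
reduction by compactness to a vector capacity problem, and the solution of
that problem, which we reprove in Lemma~\ref{lem:minimizers}.

\section{Norm repulsion by counting sites}

We quote two textbook facts. The first is the Markov property
\cite[Lemma~3.1]{Bis}. Given its values on $\Gamma\subset\Z^2$, the field is
their harmonic extension plus independent zero-boundary free fields on the
components of $\Lambda_n\setminus\Gamma$. The second concerns the variance
$g_V(x)$ of one coordinate of the zero-boundary field on a finite set
$V\ni x$:
\begin{equation}\label{eq:variance}
 \log\dist(x,\Z^2\setminus V)-C\le g_V(x)\le\log(1+\diam V)+C .
\end{equation}
Indeed, $g_V(x)$ increases with $V$, and it equals $\log r+O(1)$ at the
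center of a disc of radius $r\ge1$ \cite[Theorem~1.6.6]{Law}. We also use
that a sum $Y$ of independent $[0,1]$-valued variables satisfies
\begin{equation}\label{eq:chernoff}
 \E e^{-Y}\le e^{-\E Y/2},\qquad \E e^{Y}\le e^{2\E Y},
\end{equation}
because $e^{-y}\le1-y/2$ and $e^y\le1+2y$ on $[0,1]$.

Fix $a\in(0,2)$ and an integer $K\ge1$, and put
$\ell=\lfloor n^{1/(K+2)}\rfloor$. For $0\le k\le K$, let $\Gamma_k$ be the
grid of sites having a coordinate divisible by $\ell^k$. Let $\F_k$ be
generated by the field on $\Gamma_k$, and let $M_k=\E[\varphi\mid\F_k]$ be
the harmonic extension. Thus $\F_0\supset\dots\supset\F_K$ and
$M_0=\varphi$. Call the components of $\Lambda_n\setminus\Gamma_k$ the
\emph{$k$-blocks}; each has at most $\ell^{2k}$ sites. The set
\[
 S=\{x\in D_n:\dist(x,\Gamma_k)\ge\ell^k/\log n\text{ for }1\le k\le K\}
\]
contains all but $o(n^2)$ sites of $D_n$. We count
\[
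 N_k=\#\{x\in S:|M_k(x)|<R+ak\log\ell\}.
\]

\begin{lemma}\label{lem:count}
For large $n$ and $0\le k\le K$, we have
$\Prob(\Omega_n\mid\F_k)\le\exp(-N_k/\ell^{2k+2})$.
\end{lemma}
\begin{proof}
Let $x\in S$. Its distance from $\Z^2\setminus\Lambda_n$ is of order $n$, so
\eqref{eq:variance}, applied to its $k$-block, shows that each coordinate of
$\varphi(x)-M_k(x)$ has variance $k\log\ell+O(\log\log n)$. This is also
true for $k=0$. By orthogonality of martingale increments, for $k\ge1$ the
vector $M_{k-1}(x)-M_k(x)$ is independent of $\F_k$ and has independent
centered Gaussian coordinates of variance $v=(1+o(1))\log\ell$, uniformly in
$x\in S$.

Suppose that $x$ is counted by $N_k$. Then $M_k(x)$ is within $a\log\ell+R$
of a point $z$ with $|z|\le a(k-1)\log\ell$, and $x$ is counted by $N_{k-1}$
as soon as $|M_{k-1}(x)-z|<R$. Given $\F_k$, this has probability at least
\[
 \frac{\omega_mR^m}{(2\pi v)^{m/2}}
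 \exp\left\{-\frac{(a\log\ell+2R)^2}{2v}\right\}
 =\ell^{-a^2/2+o(1)}\ge2\ell^{-2},
\]
where $\omega_m$ is the volume of the unit ball and we used $a<2$. Summing
over $x$ gives
\begin{equation}\label{eq:mean}
 \E[N_{k-1}\mid\F_k]\ge2\ell^{-2}N_k .
\end{equation}

Now induct on $k$. The case $k=0$ holds because $N_0=0$ on $\Omega_n$. For
$k\ge1$, the values of $M_{k-1}$ in a $k$-block are determined by the field
in that block and on $\Gamma_k$. Given $\F_k$, the variable
$N_{k-1}/\ell^{2k}$ is therefore a sum of independent $[0,1]$-valued terms,
one for each $k$-block. The induction hypothesis, \eqref{eq:chernoff} and
\eqref{eq:mean} yield
\[
 \Prob(\Omega_n\mid\F_k)
 \le\E\bigl[e^{-N_{k-1}/\ell^{2k}}\bigm|\F_k\bigr]
 \le\exp\left\{-\frac{\E[N_{k-1}\mid\F_k]}{2\ell^{2k}}\right\}
 \le e^{-N_k/\ell^{2k+2}}.\qedhere
\]
\end{proof}

The failure of the constraint $|f|\ge2$ on $D$ is measured by the deficit
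\[
 \Delta(f)=\left(\int_D(2-|f|)_+^2\right)^{1/2},
\]
a $1$-Lipschitz function on $L^2$. To bound $\Delta(X_n)$ we compare
$\varphi$ with $M_K$ by block independence, as is done for box centers
in~\cite{KS}.

\begin{proposition}\label{prop:repulsion}
For every $\eta>0$ there is $c>0$ such that, for large $n$,
\[
 \Prob\bigl(\Omega_n,\ \Delta(X_n)\ge\eta\bigr)\le e^{-n^c}.
\]
\end{proposition}
\begin{proof}
Take $\varepsilon\in(0,1/2)$ with $9\varepsilon^2+8\varepsilon<\eta^2$. Let
$a=2-\varepsilon$, and choose $K$ with $aK/(K+2)>2-2\varepsilon$. Put
\[
 T=\#\{x\in S:|\varphi(x)-M_K(x)|>\varepsilon\log n\}.
\]
For large $n$, a site of $S$ counted by neither $N_K$ nor $T$ has
$|\varphi(x)|\ge(2-3\varepsilon)\log n$. The cells of $S$ cover $D$ up to
area $o(1)$, so
\[
 \Delta(X_n)^2\le9\varepsilon^2+4(N_K+T)/n^2+o(1).
\]
Thus $\Delta(X_n)\ge\eta$ forces $N_K\ge\varepsilon n^2$ or
$T\ge\varepsilon n^2$.

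Since $n^2\ge\ell^{2K+4}$, Lemma~\ref{lem:count} gives
$\Prob(\Omega_n,\ N_K\ge\varepsilon n^2)\le e^{-\varepsilon\ell^2}$.
Next, $T/\ell^{2K}$ is a sum of independent $[0,1]$-valued terms, one for
each $K$-block, and $\E T=O(n^2/\log n)$ by \eqref{eq:variance} and
Chebyshev's inequality. By \eqref{eq:chernoff}, for large $n$,
\[
 \Prob(T\ge\varepsilon n^2)
 \le\exp\{(2\E T-\varepsilon n^2)/\ell^{2K}\}\le e^{-\varepsilon\ell^2}.
\]
The claim follows with $c=1/(K+2)$.
\end{proof}

\section{The capacity problem and the cost of a shift}

Let $I(f)=\frac1{4\pi}\int_\Lambda|\nabla f|^2$ for
$f\in H_0^1(\Lambda;\R^m)$, and $I=\infty$ elsewhere on $L^2$. The sets
\[
 \B_t=\{f:I(f)\le t\},\qquad t\ge0,
\]
are compact in $L^2$, by Rellich's theorem and weak lower semicontinuity.
The next lemma and the argument for it are due to Pei
\cite[Lemma~3.1]{Pei}.

\begin{lemma}\label{lem:minimizers}
If $\Delta(f)=0$, then $I(f)\ge C_D$, with equality exactly when $f\in\M$.
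\end{lemma}
\begin{proof}
Every element of $\M$ has $\Delta=0$ and $I=C_D$. Suppose $\Delta(f)=0$ and
$I(f)\le C_D$. The function $|f|/2$ competes in \eqref{eq:capacity}, and
$|\nabla|f||\le|\nabla f|$ almost everywhere. Hence
\[
 C_D\le\frac1{4\pi}\int_\Lambda\bigl|\nabla|f|\bigr|^2\le I(f)\le C_D.
\]
All three are equalities. The first gives $|f|=2h_D$, which is locally
bounded away from zero, so $s=f/|f|$ lies in $H^1_{\rm loc}(\Lambda;\R^m)$.
As $|s|=1$, we have $|\nabla f|^2=|\nabla|f||^2+|f|^2|\nabla s|^2$. The
second equality then gives $\nabla s=0$ on the connected set $\Lambda$, that
is, $f\in\M$.
\end{proof}

The lower bound on the cost, also found in~\cite{KS}, is the usual Gaussian
shift; compare~\cite{BDG}.

\begin{lemma}\label{lem:lower}
$\Prob(\Omega_n)\ge\exp\{-(C_D+o(1))(\log n)^2\}$.
\end{lemma}
\begin{proof}
Fix $\varepsilon\in(0,1/2)$. The continuous function
$2(h_D-\varepsilon)_+/(1-2\varepsilon)$ has compact support in $\Lambda$ and
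exceeds $2$ on $\overline D$. Mollifying it gives $g\in C_c^\infty(\Lambda)$
and $\beta$ with
\[
 \min_{\overline D}g>\beta>2,\qquad
 \frac1{4\pi}\int_\Lambda|\nabla g|^2\le\frac{C_D}{(1-2\varepsilon)^2}.
\]
Let $\psi(x)=(g(x/n)\log n,0,\dots,0)$, and let $A$ be the set of
configurations whose first coordinate is at most $\beta\log n$ in absolute
value everywhere. For large $n$, $\varphi\in\psi+A$ implies $\Omega_n$. By
\eqref{eq:variance} and a union bound,
$\Prob(\varphi\notin A)=O(n^{2-\beta^2/2})\to0$. Since $A=-A$, convexity of
the exponential and the parallelogram law give
\[
 \Prob(\varphi\in\psi+A)
 =\frac1{Z_n}\int_A\frac{e^{-\En(\psi+w)}+e^{-\En(\psi-w)}}2\,dw
 \ge e^{-\En(\psi)}\,\Prob(\varphi\in A).
\]
Finally, $\En(\psi)/(\log n)^2\to\frac1{4\pi}\int_\Lambda|\nabla g|^2$ by
Riemann sums. Let $\varepsilon\downarrow0$.
\end{proof}

\section{Conditioning and the limiting profile}

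Proposition~\ref{prop:energy}, proved in the next section, states that the
unconditioned $X_n$ is at distance at least $\eta$ from $\B_t$ with
probability at most $\exp\{-(t-o(1))(\log n)^2\}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a nonempty closed set $F\subset L^2$, let
$J(F)=\inf\{I(f):f\in F,\ \Delta(f)=0\}$. Take $0\le t<J(F)$. The
$2$-Lipschitz function $\Delta+\dist(\cdot,F)$ is positive on the compact
set $\B_t$, and so is at least some $3\eta>0$ there. Any $f\in F$ with
$\Delta(f)<\eta$ therefore has $\dist(f,\B_t)\ge\eta$. It follows that
\[
 \Prob(\Omega_n,\ X_n\in F)\le
 \Prob\bigl(\Omega_n,\ \Delta(X_n)\ge\eta\bigr)
 +\Prob\bigl(\dist(X_n,\B_t)\ge\eta\bigr).
\]
Apply Propositions~\ref{prop:repulsion} and~\ref{prop:energy}, and let
$t\uparrow J(F)$:
\begin{equation}\label{eq:upper}
 \limsup_n\frac{\log\Prob(\Omega_n,\ X_n\in F)}{(\log n)^2}\le-J(F).
\end{equation}

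For $F=L^2$, Lemma~\ref{lem:minimizers} gives $J(F)=C_D$, and with
Lemma~\ref{lem:lower} we obtain \eqref{eq:cost}. For
$F=\{\dist(\cdot,\M)\ge\delta\}$, the infimum $J(F)$ is attained if finite,
because the $\B_t$ are compact. Hence $J(F)>C_D$ by
Lemma~\ref{lem:minimizers}, and \eqref{eq:upper} together with
\eqref{eq:cost} gives \eqref{eq:shape}.

It remains to identify the law. Let $\Psi$ be bounded and Lipschitz on
$L^2$, and let $\Psi^*(f)$ be the Haar average of $\Psi(Of)$ over orthogonal
$m\times m$ matrices $O$. Then $\Psi^*$ is bounded and Lipschitz, and equals
$\E\Psi(2Uh_D)$ on $\M$. Orthogonal invariance of $Q_n$ and
\eqref{eq:shape} give
\[
 \E_{Q_n}\Psi(X_n)=\E_{Q_n}\Psi^*(X_n)\longrightarrow\E\Psi(2Uh_D).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spins}]
As in~\cite{Pei}, let $U_n$ be the direction of $\int_\Lambda X_nh_D$, so
that $2U_nh_D$ is the point of $\M$ closest to $X_n$. For a unit vector $e$
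and $z\ne0$, the triangle inequality through $z/2$ gives
$|z/|z|-e|\le|z-2e|$. All but $o(n^2)$ cells of $D_n$ lie in $D$, where
$h_D=1$, so
\[
 n^{-2}\sum_{x\in D_n}|\sigma(x)-U_n|^2\le\dist(X_n,\M)^2+o(1).
\]
The left side is bounded, so its $Q_n$-mean $\alpha_n$ tends to zero by
\eqref{eq:shape}. Delete the at most $\sqrt{\alpha_n}\,n^2$ sites with
$\E_{Q_n}|\sigma(x)-U_n|^2>\sqrt{\alpha_n}$. Any two remaining sites satisfy
$1-\E_{Q_n}[\sigma(x)\cdot\sigma(y)]
=\frac12\E_{Q_n}|\sigma(x)-\sigma(y)|^2\le2\sqrt{\alpha_n}$.
\end{proof}

\section{The Gaussian upper bound from one integral}

We split the field into two parts and control the energy of one and the $L^2$
norm of the other by a single quadratic form.

\begin{proposition}\label{prop:energy}
For all $t\ge0$ and $\eta>0$,
\[
 \limsup_n\frac{\log\Prob(\dist(X_n,\B_t)\ge\eta)}{(\log n)^2}\le-t.
\]
\end{proposition}
\begin{proof}
Diagonalize the forms $\En(w)$ and $\|\overline w\|^2$ simultaneously. This
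gives a basis $(w_i)$ and numbers $q_i\ge0$ such that $w=\sum c_iw_i$ has
$\En(w)=\frac12\sum c_i^2$ and $\|\overline w\|^2=\sum q_ic_i^2$. Then
$\varphi=\sum\xi_iw_i$ with independent standard Gaussians $\xi_i$, and
$\sum q_i=\E\|\overline\varphi\|^2=O(\log n)$ by \eqref{eq:variance}. Set
\[
 \theta_i=\min\{1,q_i\sqrt{\log n}\},\qquad
 W=\frac12\sum_i\theta_i\xi_i^2,\qquad
 u=\frac1{\log n}\sum_{i:\,\theta_i=1}\xi_iw_i,
\]
so that
\begin{equation}\label{eq:split}
 \frac W{(\log n)^2}=\En(u)+\frac{\sqrt{\log n}}2\,\|X_n-\overline u\|^2 .
\end{equation}
For fixed $\lambda\in(0,1)$, Bernoulli's inequality
$1-\lambda\theta_i\ge(1-\lambda)^{\theta_i}$ gives
\[
 \E e^{\lambda W}=\prod_i(1-\lambda\theta_i)^{-1/2}
 \le(1-\lambda)^{-\frac12\sum_i\theta_i}=e^{O((\log n)^{3/2})}.
\]
By Markov's inequality and then $\lambda\uparrow1$, the event
$W>t(\log n)^2$ has probability at most $\exp\{-(t-o(1))(\log n)^2\}$. Off
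this event, \eqref{eq:split} gives $\En(u)\le t$ and
$\|X_n-\overline u\|^2\le2t/\sqrt{\log n}$. It now suffices to show that
$\En(u)\le t$ implies $\dist(\overline u,\B_t)\le C\sqrt t/n$.

We use the standard affine interpolation; see, for example,~\cite{She}. Cut
every unit lattice square along a diagonal and extend $u$ affinely to each
triangle. With $n'=2\lfloor n/2\rfloor+2$, the function $f(z)=u(n'z)$ lies
in $H_0^1(\Lambda;\R^m)$. Each lattice edge is a leg of two triangles of
area $1/2$, and the planar Dirichlet integral is scale invariant. Hence
$I(f)=\En(u)\le t$. If $z\in\Lambda$ lies in the cell of $x$, then
$|n'z-x|_\infty\le3/2$, so $f(z)$ is a convex combination of values of $u$
at sites of $x+[-2,2]^2$. Thus $|f(z)-u(x)|^2$ is at most a constant times
the sum of the squared increments of $u$ along the edges of that square.
Cells have area at most $n^{-2}$, and summing over $x$ gives
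$\|f-\overline u\|^2\le Cn^{-2}\En(u)$.
\end{proof}

\section{Further questions}

Our argument averages over sites and keeps the number of scales fixed. It
therefore leaves open the questions of~\cite{Pei} about the exceptional set
in Corollary~\ref{cor:spins}, the fluctuations around the profile, and the
next term of the cost. For the scalar hard wall, the order of that term was
found by Fels, Louidor and Wu~\cite{FLW}. One may ask how close to such
precision Lemma~\ref{lem:count} comes when $K$ grows and $a$ tends to $2$
with $n$.

\begin{thebibliography}{99}
\bibitem{BAD} G.~Ben Arous and J.-D.~Deuschel,
The construction of the $d+1$-dimensional Gaussian droplet,
\emph{Comm. Math. Phys.} \textbf{179} (1996), 467--488.

\bibitem{Bis} M.~Biskup,
Extrema of the two-dimensional discrete Gaussian free field,
lecture notes, arXiv:1712.09972.

\bibitem{BDG} E.~Bolthausen, J.-D.~Deuschel and G.~Giacomin,
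Entropic repulsion and the maximum of the two-dimensional harmonic crystal,
\emph{Ann. Probab.} \textbf{29} (2001), 1670--1692.

\bibitem{Dav} O.~Daviaud,
Extremes of the discrete two-dimensional Gaussian free field,
\emph{Ann. Probab.} \textbf{34} (2006), 962--986.

\bibitem{FLW} M.~Fels, O.~Louidor and T.~Wu,
Second order asymptotics for the hard wall probability of the 2D harmonic
crystal, arXiv:2601.13738.

\bibitem{KS} A.~Korzhenkova and A.~Sep\'ulveda,
Vector-valued Gaussian free field conditioned to avoid a ball: entropic
repulsion of the norm and freezing of spins,
\emph{Int. Math. Res. Not.} (2026), rnag072; arXiv:2509.21538.

\bibitem{Law} G.~F.~Lawler,
\emph{Intersections of Random Walks}, Birkh\"auser, Boston, 1991.

\bibitem{Led} M.~Ledoux,
Isoperimetry and Gaussian analysis, in \emph{Lectures on Probability Theory
and Statistics (Saint-Flour, 1994)}, Lecture Notes in Math. 1648,
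Springer, 1996.

\bibitem{Pei} Y.~R.~Pei,
Macroscopic freezing of a vector Gaussian free field conditioned to avoid a
ball, arXiv:2609.30330.

\bibitem{She} S.~Sheffield,
Gaussian free fields for mathematicians,
\emph{Probab. Theory Related Fields} \textbf{139} (2007), 521--541.
\end{thebibliography}
\end{document}
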